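\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^\N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\w}{\omega}
\newcommand{\rest}{{\restriction}}
\newcommand{\set}[2]{\{\,#1:#2\,\}}
\newcommand{\Men}{\textup{Menger}}
\newcommand{\Hur}{\textup{Hurewicz}}
\newcommand{\Sch}{\textup{Scheepers}}
\newcommand{\Lind}{\textup{Lindel\"of}}
\newcommand{\ML}{(\Men,\Lind)^\x}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
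\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Productively Menger spaces and Michael spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54D20, 03E17, 03E35}

\begin{document}

\begin{abstract}
Szewczak and Tsaban proved that if $\fd=\aleph_1$, then productively Lindel\"of spaces are productively Menger, and productively Menger spaces are productively Hurewicz. We derive the second implication from $\fb=\fd$, for arbitrary topological spaces. We establish both implications under Martin's Axiom, and in the Cohen, Hechler, Laver, Mathias, and Miller models. In particular, there are Michael spaces in the Laver and Mathias models.
\end{abstract}

\maketitle

\section{Introduction}

Let $\N:=\{0,1,\dotsc\}$. A \emph{semifilter} is a nonempty family of infinite subsets of $\N$ that is closed under supersets and finite modifications. Ultrafilters are nonprincipal. No separation axioms are imposed on topological spaces.

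A \emph{selection} from open covers $\cU_0,\cU_1,\dotsc$ of a space $X$ is a sequence of finite sets $\cF_n\sub\cU_n$. For a semifilter $S$, the space $X$ is \emph{$S$-Menger} if every sequence of open covers has a selection with $\set{n}{x\in\bigcup\cF_n}\in S$ for all $x\in X$. The semifilter of all infinite sets gives the \emph{Menger} property, and that of the cofinite sets gives the \emph{Hurewicz} property. The space $X$ is \emph{Scheepers} if the selection can be made so that each finite subset of $X$ is contained in infinitely many of the sets $\bigcup\cF_n$.

For functions $f,g\in\NN$, the relation $f\le_S g$ means that $\set{n}{f(n)\le g(n)}\in S$, and $f\le^* g$ means that this set is cofinite. Unless qualified, \emph{bounded} and \emph{dominating} refer to $\le^*$. We follow Blass~\cite{Blass} for the cardinal numbers $\fb$, $\fd$, $\fg$, $\covM$, and $\fc$, and for the names of forcing models. In all these models we take $\fc=\aleph_2$. The cardinal number $\fb^{+\w}$ is the supremum of $\fb,\fb^+,\fb^{++},\dotsc$. The Cantor space $\{0,1\}^\N$ is denoted by $\C$.

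A map $\Psi\colon X\to\NN$ is \emph{upper continuous} if all sets $\set{x}{\Psi(x)(n)\le m}$ are open. A map $\Phi$ that assigns to the points of $X$ nonempty compact subsets of another space is \emph{cusco} if the set $\set{x}{\Phi(x)\sub O}$ is open whenever $O$ is. The union of its values is a \emph{cusco image} of $X$. We use the following standard facts without further mention.

\begin{prop}
Let $S$ be a semifilter.
\begin{enumerate}
\item The Lindel\"of, $S$-Menger, and Scheepers properties pass to closed subspaces, to cusco images, and to products with compact spaces. The $S$-Menger property also passes to countable unions.
\item If $X'$ is a cusco image of $X$, then $X'\x Y$ is a cusco image of $X\x Y$.
\item Upper continuous images of $S$-Menger spaces are $\le_S$-bounded.
\item Lindel\"of spaces of cardinality smaller than $\fd$ are Menger, and dominating subsets of $\NN$ are not.\qed
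\end{enumerate}
\end{prop}

For properties $\mathbf P$ and $\mathbf Q$, let $(\mathbf P,\mathbf Q)^\x$ be the class of spaces whose product with each space satisfying $\mathbf P$ satisfies $\mathbf Q$. The members of $\mathbf P^\x:=(\mathbf P,\mathbf P)^\x$ are \emph{productively $\mathbf P$}. The main theorem of Szewczak and Tsaban~\cite{ST} asserts that if $\fd=\aleph_1$, then
\begin{equation}\tag{$*$}\label{chain}
\Lind^\x\sub\ML=\Men^\x\sub\Hur^\x.
\end{equation}
When only hereditarily Lindel\"of spaces are considered, they obtained the last inclusion from $\fb=\fd$~\cite[Theorem~4.8]{STreal}. In the same setting, K{\l}ad\'z-Duda, Szewczak, and Zdomskyy recently proved that productively Menger spaces are productively $U$-Menger for all ultrafilters $U$, and that productively Scheepers spaces are productively Hurewicz. For general spaces, they too assume that $\fd=\aleph_1$~\cite[Theorems~4.1, 4.5, and~6.1]{KSZ}. We show that $\fb=\fd$ suffices for general spaces.

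\begin{thm}\label{thm:bd}
Assume that $\fb=\fd$.
\begin{enumerate}
\item Every productively Menger space is productively $S$-Menger, for all semifilters $S$.
\item With $U$ ranging over the ultrafilters, we have
\[
\Men^\x\sub\Sch^\x\sub\bigcap_U(U\textup{-Menger})^\x\sub\Hur^\x.
\]
\end{enumerate}
\end{thm}

The first two inclusions in~(2) were left open for hereditarily Lindel\"of spaces~\cite[Figure~1]{KSZ}. Our proof applies in that setting as well.

The rest of~\eqref{chain} is tied to Michael's problem, which asks whether ZFC provides a \emph{Michael space}: a regular Lindel\"of space whose product with $\NN$ is not Lindel\"of. Since $\NN$ is not Menger, \eqref{chain} yields such a space. Michael's example used the Continuum Hypothesis~\cite{Michael}. Later examples used $\fb=\aleph_1$~\cite{Lawrence}, Martin's Axiom~\cite{Alster}, $\covM=\fd$~\cite{Moore}, or a selective ultrafilter together with $\max\{\fb,\fg\}=\fd$~\cite{MC}. Repov\v{s} and Zdomskyy proved that productively Lindel\"of spaces are Menger if there is a Michael space~\cite{RZD}, and Hurewicz if $\operatorname{add}(\mathcal M)=\fd$~\cite{RZH}. These conclusions concern the space itself, whereas~\eqref{chain} concerns its products with all Menger or Hurewicz spaces. Our main result is as follows.

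\begin{thm}\label{thm:main}
Assertion~\eqref{chain} holds in each of the following cases.
\begin{enumerate}
\item $\covM=\fc<\fb^{+\w}$. This includes Martin's Axiom, with any value of $\fc$, and the Cohen and Hechler models.
\item The Laver model and the Mathias model.
\item The Miller model.
\end{enumerate}
In cases \textup{(1)} and \textup{(2)}, every space in $\ML$ is productively $S$-Menger, for all semifilters~$S$.
\end{thm}

Since $\fd=\aleph_1$ in the random and Sacks models, \eqref{chain} holds in all seven of these classic models. None of the sufficient conditions for a Michael space listed above holds in the Laver or Mathias model, and we know of no earlier construction there.

\begin{cor}\label{cor:michael}
In the Laver and Mathias models, there is a zero-dimensional Hausdorff Michael space with Menger's property.
\end{cor}

We do not decide whether~\eqref{chain} is provable in ZFC; see Section~\ref{sec:comments}.

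\section{Lindel\"of products}\label{sec:lind}

\subsection{Reduction to the Cantor space}\label{sec:reduction}
The proof of~\eqref{chain} from $\fd=\aleph_1$ uses an auxiliary space whose product with an arbitrary Menger, or Hurewicz, space is Lindel\"of. We avoid this requirement by moving the problem into $\C$. The reduction combines the treatment of open rectangles by Repov\v{s} and Zdomskyy~\cite[proof of Theorem~1.1]{RZL} with the projection method of Tsaban and Zdomskyy~\cite{TZ}.

Let $X$ and $T$ be nonempty spaces whose product is Lindel\"of, and $\cU_0,\cU_1,\dotsc$ be open covers of $X\x T$. Refine each cover $\cU_n$ by a cover $\set{P_{n,i}\x Q_{n,i}}{i\in\N}$ consisting of open rectangles. Identify $\C$ with the power set of $\N\x\N$. For $x\in X$ and $t\in T$, define
\begin{align*}
x'&:=\set{(n,i)}{x\in P_{n,i}},\\
N_{n,m}(t)&:=\set{a\in\C}{\text{there is no $i\le m$ with $(n,i)\in a$ and $t\in Q_{n,i}$}},
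\end{align*}
and let
\[
X':=\bigcup_{x\in X}\set{a\in\C}{x'\sub a},\qquad
N:=\bigcup_{n}\bigcup_{t\in T}\bigcap_m N_{n,m}(t).
\]
Define a map $\Psi\colon(\C\sm N)\x T\to\NN$ by
\[
\Psi(a,t)(n):=\min\set{m}{a\notin N_{n,m}(t)}.
\]
We call $(X',N,\Psi)$ a \emph{reduction} of the given covers. Throughout, subsets of $\C$ are called open or closed with respect to $\C$, unless stated otherwise.

\begin{lem}\label{lem:red}
Let $S$ be a semifilter, and assume that the space $T$ is $S$-Menger.
\begin{enumerate}
\item The set $X'$ is a cusco image of $X$, and $N$ is an $S$-Menger set disjoint from $X'$.
\item The map $\Psi$ is upper continuous. For each closed set $K$ disjoint from $N$, the set $\Psi[K\x T]$ is $\le_S$-bounded.
\item For each $g\in\NN$, there is a selection such that $(x,t)\in\bigcup\cF_n$ whenever $\Psi(x',t)(n)\le g(n)$. Thus, if the covers witness that $X\x T$ is not $S$-Menger, then the set $\Psi[X'\x T]$ is $\le_S$-unbounded.
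\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that an open set contains all supersets of $x'$. By compactness, it contains all supersets of some finite set $e\sub x'$. The set $\set{y\in X}{e\sub y'}$ is a neighborhood of $x$. Hence, the map defining $X'$ is cusco.

Similarly, an open set containing $\bigcap_mN_{n,m}(t)$ contains some set $N_{n,m}(t)$, and we have $N_{n,m}(s)\sub N_{n,m}(t)$ for all $s$ near $t$. Thus, $N$ is a countable union of cusco images of $T$. Since the rectangles cover $X\x T$ for each $n$, the sets $X'$ and $N$ are disjoint.

(2) The inequality $\Psi(a,t)(n)\le m$ says that $(n,i)\in a$ and $t\in Q_{n,i}$ for some $i\le m$. This is an open condition. The space $K\x T$ is $S$-Menger.

(3) For each $i\le g(n)$, select a member of $\cU_n$ containing $P_{n,i}\x Q_{n,i}$.
\end{proof}

\subsection{General semifilters}
For the rest of this section, assume that $\fb=\fd$. Then $\fd$ is regular, and we fix a $\le^*$-increasing dominating sequence $(f_\alpha)_{\alpha<\fd}$. View $\NN$ as a subspace of $\C$. A transfinite sequence in $\C$ \emph{converges to a set} $N$ if every open set containing $N$ contains a final segment of the sequence.

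\begin{lem}\label{lem:conv}
Let $Z$ and $N$ be disjoint subsets of $\C$, where $N$ is Menger. Assume that a sequence $(x_\alpha)_{\alpha<\fd}$ in $Z$ converges to $N$. Then the subspace
\[
Y:=(N\x\C)\cup\set{(x_\alpha,f_\alpha)}{\alpha<\fd}
\]
of $\C\x\C$ is Menger, and $Z\x Y$ is not.
\end{lem}
\begin{proof}
Given covers of $Y$ by open subsets of $\C\x\C$, take a selection covering the Menger set $N\x\C$. Its union contains $O\x\C$ for some open set $O\supseteq N$. Fewer than $\fd$ points of $Y$ remain, and a second selection covers them.

The set $\set{(z,(x,f))\in Z\x Y}{z=x}$ is closed in $Z\x Y$. Its projection to the last coordinate is the dominating set $\set{f_\alpha}{\alpha<\fd}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bd}(1)]
Let $X$ be productively Menger and $T$ be $S$-Menger. The space $X\x T$ is Lindel\"of. Suppose that it is not $S$-Menger, and let $(X',N,\Psi)$ be a reduction of covers witnessing that. For each $\alpha<\fd$, pick $(x_\alpha,t_\alpha)\in X'\x T$ with
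\begin{equation}\label{eq:choice}
\Psi(x_\alpha,t_\alpha)\nleq_S f_\alpha.
\end{equation}
If $K$ is a closed set disjoint from $N$, then $f_\alpha$ is a $\le_S$-bound of $\Psi[K\x T]$ for all large enough $\alpha$, and for these $\alpha$ we have $x_\alpha\notin K$. Thus, the sequence $(x_\alpha)_{\alpha<\fd}$ converges to $N$. By Lemma~\ref{lem:conv}, the cusco image $X'$ of $X$ is not productively Menger, a contradiction.
\end{proof}

\subsection{Ultrafilters and Scheepers spaces}

\begin{proof}[Proof of Theorem~\ref{thm:bd}(2)]
$\Men^\x\sub\Sch^\x$: Let $X$ be productively Menger and $T$ be Scheepers. Suppose that $X\x T$ is not Scheepers, and take a reduction of covers witnessing that. By Lemma~\ref{lem:red}(3), for each $\alpha<\fd$ there is a finite set $E_\alpha\sub X'\x T$ such that the set
\[
\set{n}{\Psi(e)(n)\le f_\alpha(n)\text{ for all }e\in E_\alpha}
\]
is finite. Cofinally many sets $E_\alpha$ have the same cardinality $k$. For these $\alpha$, let $x_\alpha\in(X')^k$ list the first coordinates of the members of $E_\alpha$.

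The set $M$ of all points of $\C^k$ with some coordinate in $N$ is Menger, and disjoint from $(X')^k$. Let $L$ be a closed subset of $\C^k$ disjoint from $M$. The union $K$ of its $k$ projections is closed and disjoint from $N$. Since $K\x T$ is Scheepers and $\Psi$ is upper continuous, we have $E_\alpha\nsubseteq K\x T$, and thus $x_\alpha\notin L$, for all large enough $\alpha$. The points $x_\alpha$ therefore form a sequence of length $\fd$ converging to $M$. As $\C^k$ is homeomorphic to $\C$, Lemma~\ref{lem:conv} shows that $(X')^k$ is not productively Menger. But $X'$ is productively Menger, and so are its finite powers.

$\Sch^\x\sub(U\textup{-Menger})^\x$: Let $X$ be productively Scheepers and $T$ be $U$-Menger. Since $U$-Menger spaces are Scheepers, the space $X\x T$ is Lindel\"of. Suppose that it is not $U$-Menger. Take a reduction and points as in~\eqref{eq:choice}, for $S:=U$, and let $Y$ be the space in Lemma~\ref{lem:conv}. Then $X\x Y$ is not Menger. We reach a contradiction by showing that $Y$ is $U$-Menger.

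For each $n$, let $O_{n,0}\sub O_{n,1}\sub\dotsb$ be open subsets of $\C\x\C$ covering $Y$. By compactness, we may define
\[
\Theta(t)(n):=\min\set{m}{N_{n,m}(t)\x\C\sub O_{n,m}}\qquad(t\in T).
\]
The map $\Theta$ is upper continuous, so its image has a $\le_U$-bound $g$. If $g\le^*f_\alpha$, then the set of all $n$ with
\[
\Theta(t_\alpha)(n)\le g(n)<\Psi(x_\alpha,t_\alpha)(n)
\]
belongs to $U$. For these $n$ we have $x_\alpha\in N_{n,g(n)}(t_\alpha)$, and hence $(x_\alpha,f_\alpha)\in O_{n,g(n)}$. The rest of $Y$ consists of the $U$-Menger set $N\x\C$ and fewer than $\fb$ points. Thus, after increasing $g$, we have $\set{n}{y\in O_{n,g(n)}}\in U$ for all $y\in Y$.

The last inclusion: When $\fb=\fd$, every unbounded set of increasing functions is $\le_U$-unbounded for some ultrafilter $U$~\cite[Lemma~4.2]{KSZ}. A Lindel\"of space that is not Hurewicz has such a set as an upper continuous image. Hence, a space that is $U$-Menger for all $U$ is Hurewicz. Apply this to $X\x T$, where $T$ is Hurewicz and $X$ is productively $U$-Menger for all $U$.
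\end{proof}

\section{Non-Lindel\"of products}

\subsection{Separation and Menger sequences}

\begin{defn}
The \emph{separation principle} is the following assertion. Let $N\sub\C$ be Menger, and $Z\sub\C\sm N$ be a set that cannot be covered by fewer than $\fb$ closed sets disjoint from $N$. Then there is a zero-dimensional Hausdorff Menger space $Y$ such that $Z\x Y$ is not Lindel\"of.
\end{defn}

\begin{prop}\label{prp:sep}
Assume the separation principle. Every space in $\ML$ is productively $S$-Menger, for all semifilters $S$. In particular, \eqref{chain} holds.
\end{prop}
\begin{proof}
Let $X\in\ML$, and $T$ be $S$-Menger. Let $(X',N,\Psi)$ be a reduction of a sequence of open covers of the Lindel\"of space $X\x T$. Since $X'\in\ML$, the set $X'$ is covered by fewer than $\fb$ closed sets $K$ disjoint from $N$. Take a $\le_S$-bound for each of the sets $\Psi[K\x T]$, and a $\le^*$-bound $g$ for these bounds. Then $g$ is a $\le_S$-bound of $\Psi[X'\x T]$. Apply Lemma~\ref{lem:red}(3).

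The classes $\Lind^\x$ and $\Men^\x$ are contained in $\ML$ by definition, and \eqref{chain} follows.
\end{proof}

To prove the separation principle, we adapt Moore's Michael sequences~\cite{Moore}. Let $\delta$ be an ordinal number of uncountable cofinality, and suppose that sets $R_\alpha\sub\C$ are given for $\alpha<\delta$. A subset of $\C$ is \emph{$\delta$-large} if it meets $R_\alpha$ for cofinally many $\alpha<\delta$, and \emph{$\delta$-small} otherwise. A \emph{$\delta$-kernel} is a nonempty closed set all of whose nonempty relatively open subsets are $\delta$-large.

Countable unions of $\delta$-small sets are $\delta$-small. Thus, every $\delta$-large closed set contains a $\delta$-kernel, obtained by removing its $\delta$-small relatively clopen subsets. The trace of a $\delta$-small closed set on a $\delta$-kernel is nowhere dense in that kernel.

\begin{defn}
A sequence $(R_\alpha)_{\alpha\le\theta}$ of Menger subsets of $\C$ is a \emph{Menger sequence} if, for each $\delta\le\theta$ of uncountable cofinality, the set $R_\delta$ meets every $\delta$-large closed set.
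\end{defn}

\begin{prop}\label{prp:seq}
Let $(R_\alpha)_{\alpha\le\theta}$ be a Menger sequence, with $\cf(\theta)$ uncountable. The subspace
\[
Y:=\set{(\alpha,y)}{\alpha\le\theta,\ y\in R_\alpha}
\]
of $[0,\theta]\x\C$ is Menger. If a $\theta$-large set $Z$ is disjoint from $R_\theta$, then $Z\x Y$ is not Lindel\"of.
\end{prop}
\begin{proof}
We show, by induction on $\delta\le\theta$, that $Y_\delta:=Y\cap([0,\delta]\x\C)$ is Menger. If $\cf(\delta)\le\w$, then $Y_\delta$ is a countable union of Menger spaces. Otherwise, let $\cU_0,\cU_1,\dotsc$ be covers of $Y_\delta$ by open subsets of $[0,\delta]\x\C$. For each $n$, cover $\{\delta\}\x R_\delta$ by open rectangles $(\beta,\delta]\x O$, each contained in a member of $\cU_n$. Since $R_\delta$ is Menger, some selection from these covers by rectangles covers $\{\delta\}\x R_\delta$.

The complement of the union of the selected sets $O$ is closed and disjoint from $R_\delta$. It is therefore $\delta$-small. The countably many selected ordinal numbers $\beta$ are bounded below $\delta$. It follows that the selection covers $Y_\delta\sm Y_\gamma$ for some $\gamma<\delta$. By the induction hypothesis, a second selection covers $Y_\gamma$.

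The closed subset $\set{(z,(\alpha,y))\in Z\x Y}{z=y}$ of $Z\x Y$ projects onto a cofinal subset of $[0,\theta)$, which is not Lindel\"of.
\end{proof}

\subsection{Baire category}
Alster~\cite{Alster} and Moore~\cite{Moore} used Baire category to make their spaces Lindel\"of. The next construction also secures Menger's property.

\begin{thm}\label{thm:cov}
Assume that $\covM=\fc<\fb^{+\w}$. The separation principle holds.
\end{thm}
\begin{proof}
Let $N$ and $Z$ be as in the principle. Let $\theta$ be the least cardinality of a cover of $Z$ by closed sets disjoint from $N$. Since $\fb\le\theta\le\fc<\fb^{+\w}$, the cardinal number $\theta$ is regular and uncountable. Let $\set{L_\eta}{\eta<\theta}$ be such a cover. If $\theta=\fc$, let it consist of \emph{all} closed sets disjoint from $N$. For each $\alpha<\theta$, pick $x_\alpha\in Z\sm\bigcup_{\eta<\alpha}L_\eta$.

List the nonempty closed sets as $K_\xi$, and the sequences of families of clopen sets as $(\cU^\xi_n)_{n\in\N}$, for $\xi<\fc$, with each object listed cofinally often. By recursion on $\xi<\fc$, choose a point $y_\xi$ and an open set $O_\xi$, as follows.

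Consider the closed sets $L_\eta$ and $\C\sm O_\eta$ with indices $\eta<\xi$. As $\xi<\covM$, there is a point $y_\xi\in K_\xi$ outside all those whose trace on $K_\xi$ is nowhere dense in $K_\xi$. Next, consider those points $x_\eta$ and $y_\eta$, with indices $\eta\le\xi$, that belong to $\bigcap_n\bigcup\cU^\xi_n$. There are fewer than $\fc=\fd$ of them, so they are covered by a selection from $(\cU^\xi_n)_{n\in\N}$. Let $O_\xi$ be the union of this selection.

For $\delta\le\theta$ with $\delta<\fc$, define recursively
\[
R_\delta:=
\begin{cases}
\{x_\delta\}&\text{if }\cf(\delta)\le\w,\\
\set{y_\xi}{\delta\le\xi<\fc\text{ and $K_\xi$ is a $\delta$-kernel}}&\text{otherwise.}
\end{cases}
\]
In the second case, $R_\delta$ meets every $\delta$-kernel, and hence every $\delta$-large closed set.

\begin{claim}\label{clm:cov}
For each such $\delta$, the following assertions hold.
\begin{enumerate}
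\item $R_\delta\cap L_\eta=\emptyset$ for all $\eta<\delta$.
\item If $\delta\le\eta<\fc$ and each family $\cU^\eta_n$ covers $R_\delta$, then $R_\delta\sub O_\eta$.
\end{enumerate}
\end{claim}
\begin{proof}
We use induction on $\delta$. The case $\cf(\delta)\le\w$ follows from the choice of $x_\delta$ and $O_\eta$. Assume that $\cf(\delta)>\w$, and let $y_\xi\in R_\delta$, where $\xi\ge\delta$ and $K_\xi$ is a $\delta$-kernel.

(1) By the induction hypothesis, $L_\eta$ is $\delta$-small. Its trace on $K_\xi$ is nowhere dense, and thus $y_\xi\notin L_\eta$.

(2) If $\xi\le\eta$, then $y_\xi\in O_\eta$ by the choice of $O_\eta$. Assume that $\xi>\eta$. The closed sets $\C\sm\bigcup\cU^\eta_n$ are disjoint from $R_\delta$, and are thus $\delta$-small. Hence, for all large enough $\alpha<\delta$, each family $\cU^\eta_n$ covers $R_\alpha$, and the induction hypothesis gives $R_\alpha\sub O_\eta$. The set $\C\sm O_\eta$ is therefore $\delta$-small, and $y_\xi$ was chosen outside it.
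\end{proof}

By Claim~\ref{clm:cov}(2), the sets $R_\delta$ are Menger. If $\theta<\fc$, then $R_\theta\cap Z=\emptyset$ by Claim~\ref{clm:cov}(1). If $\theta=\fc$, let $R_\theta:=N$. In this case, every closed set disjoint from $R_\theta$ is some $L_\eta$, and is thus $\theta$-small. In both cases, we have a Menger sequence, and $Z$ is a $\theta$-large set disjoint from $R_\theta$. Apply Proposition~\ref{prp:seq}.
\end{proof}

Theorem~\ref{thm:cov} and Proposition~\ref{prp:sep} prove Theorem~\ref{thm:main}(1).

\subsection{Groupwise density}
A family of infinite subsets of $\N$ is \emph{groupwise dense} if it is closed under infinite subsets and finite modifications and, for each partition of $\N$ into finite intervals, it contains the union of some of these intervals. Any fewer than $\fg$ groupwise dense families have a common member.

\begin{thm}\label{thm:g}
Assume that $\fb=\aleph_1<\fg$. Then $\ML\sub\Hur^\x$.
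\end{thm}
\begin{proof}
We use a variant of an argument of Blass and Mildenberger~\cite{BM}.

\begin{lem}\label{lem:g}
Every unbounded set $Z\sub\NN$ contains a sequence $(z_\alpha)_{\alpha<\w_1}$ with no bounded cofinal subsequence.
\end{lem}
\begin{proof}
Replacing each function $z$ by $n\mapsto n+\max_{i\le n}z(i)$ does not affect boundedness of sets, so we may assume that the members of $Z$ are increasing. Fix an unbounded $\le^*$-increasing sequence $(b_\alpha)_{\alpha<\w_1}$ of increasing functions. For an infinite set $a\sub\N$, let $\hat a(n)$ be the least element of $a$ that is at least $n$. The family
\[
\cG_\alpha:=\set{a}{b_\alpha\le^*z\circ\hat a\text{ for some }z\in Z}
\]
is closed under infinite subsets and finite modifications. Let $I_0,I_1,\dotsc$ be a partition of $\N$ into consecutive finite intervals. As $Z$ is unbounded, some $z\in Z$ satisfies $z(\min I_n)\ge b_\alpha(\max I_n)$ for infinitely many $n$. The union of these intervals belongs to $\cG_\alpha$. Thus, $\cG_\alpha$ is groupwise dense.

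Take $a\in\bigcap_{\alpha<\w_1}\cG_\alpha$, with witnesses $z_\alpha\in Z$. If a function $f$ bounded cofinally many functions $z_\alpha$, then $f\circ\hat a$ would bound all functions $b_\alpha$.
\end{proof}

Let $X\in\ML$, and $T$ be Hurewicz. Suppose that $X\x T$ is not Hurewicz, and take a reduction of covers witnessing that. Apply Lemma~\ref{lem:g} to $\Psi[X'\x T]$, and write $z_\alpha=\Psi(x_\alpha,t_\alpha)$. By Lemma~\ref{lem:red}(2), the sequence $(x_\alpha)_{\alpha<\w_1}$ converges to $N$. Hence, the sets $R_\alpha:=\{x_\alpha\}$ and $R_{\w_1}:=N$ form a Menger sequence. By Proposition~\ref{prp:seq}, we have $X'\notin\ML$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The Miller model satisfies $\fb=\aleph_1<\fg$~\cite{Blass}. By Theorem~\ref{thm:g}, every space in $\ML$ is productively Hurewicz and, in particular, Menger. Zdomskyy proved that, in this model, a product of two Menger spaces is Menger whenever it is Lindel\"of~\cite[Theorem~1.1]{Zd}. Thus, $\ML=\Men^\x$.
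\end{proof}

\section{The Laver and Mathias models}

These models are obtained from a model of the Continuum Hypothesis by iterating Laver forcing or Mathias forcing, respectively, $\w_2$ times with countable supports.

\begin{thm}\label{thm:laver}
The separation principle holds in the Laver and Mathias models.
\end{thm}

We work in the final model. For $\gamma<\w_2$, let $V_\gamma$ be the \emph{intermediate model} obtained after $\gamma$ steps. For a set $F$ of binary sequences, let $F\rest m:=\set{y\rest m}{y\in F}$. A closed set $F$ is coded by the sequence $(F\rest m)_{m\in\N}$, and an open set by the code of its complement. We say that such a set, or a sequence of such sets, \emph{is in} an intermediate model if its code is. The following facts are standard~\cite{Laver, BJ, Blass}.
\begin{enumerate}
\item[(F1)] $\fb=\fc=\aleph_2$, and each intermediate model has $\aleph_1$ reals.
\item[(F2)] Every real is in an intermediate model. If $\cf(\gamma)=\w_1$, then every real of $V_\gamma$ is in an earlier model.
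\item[(F3)] Every countable set of reals of $V_\gamma$ is contained in a set that belongs to $V_\gamma$ and is countable there.
\item[(F4)] The \emph{Laver property} holds over each model $V_\gamma$: If a sequence $(A_k)_{k\in\N}$ of finite sets is in $V_\gamma$, and $a_k\in A_k$ for all $k$, then there is in $V_\gamma$ a sequence of sets $B_k\sub A_k$ with $|B_k|\le2^k$ and $a_k\in B_k$ for all $k$.
\end{enumerate}
Given $\aleph_1$ functions from reals to reals, (F1) and (F2) provide a closed unbounded subset of $\w_2$ such that, for its members $\gamma$ of cofinality $\w_1$, the reals of $V_\gamma$ are closed under these functions. We refer to this as \emph{closing off}.

\subsection{Approximation of closed sets}
The next lemma is a version, for closed sets, of a lemma of Laver~\cite[Lemma~14]{Laver}. Laver's lemma was applied to covering properties by Miller and Tsaban~\cite{MT}, and by Repov\v{s} and Zdomskyy~\cite{RZL, RZI}.

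\begin{lem}\label{lem:approx}
Let $V$ be an intermediate model, and $K$ be a nonempty closed set. There are, in $V$, a sequence $(F_n)_{n\in\N}$ of closed sets and a nondecreasing unbounded function $\psi\in\NN$, and there are, in the final model, numbers $n_0<n_1<\dotsb$, such that:
\begin{enumerate}
\item[(A1)] $K\rest\psi(n_{k+1})=F_{n_k}\rest\psi(n_{k+1})$ for all $k$.
\item[(A2)] For each $f\in\NN\cap V$, we have $f(n_k)<n_{k+1}$ for all but finitely many $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\ell$ be the generic real added to $V$ by the next step, viewed as an increasing sequence. By the Laver property over $V[\ell]$, there is in $V[\ell]$ a sequence of tuples $P_k=(P_{k,i})_{i<2^k}$ of nonempty subsets of $\{0,1\}^{\ell(k)}$ such that, for each $k$,
\[
K\rest\ell(k)=P_{k,i_k}\quad\text{for some }i_k<2^k.
\]
Fix a name for this sequence, forced to be a sequence of tuples of this form.

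We argue in $V$. View a Laver or Mathias condition as the tree of initial segments of $\ell$ that it permits. By \emph{node} we mean a node extending the stem, possibly equal to it. Every condition can be strengthened in the following three steps, keeping its stem.

First, once $k$ and $\ell(k)$ are given, there are finitely many possible values for $P_k$. Both forcing notions decide finitely many alternatives without extending the stem. By fusion, we arrange that the restriction of the condition to each node $s^\frown j$ decides $P_{|s|}$. Denote the value by $(P_i(s^\frown j))_{i<2^{|s|}}$.

Second, by compactness, we thin out the immediate successors of each node $s$ so that there are closed sets $F_{s,i}$, for $i<2^{|s|}$, with the following property: For each $m$, all but finitely many immediate successors $s^\frown j$ satisfy
\begin{equation}\label{eq:limit}
P_i(s^\frown j)\rest m=F_{s,i}\rest m\quad\text{for all }i<2^{|s|}.
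\end{equation}
For Mathias forcing, diagonalize over the countably many nodes $s$ to obtain a single infinite set that works for all of them. Let $m(s^\frown j)$ be the largest number $m\le j$ satisfying~\eqref{eq:limit}. For each $s$, this number tends to infinity with $j$.

Third, we make the function $m(\cdot)$ finite-to-one. For Laver forcing, enumerate the nodes, and remove the finitely many immediate successors of the $r$-th node whose value is smaller than $r$. For Mathias forcing, choose the elements $j_0<j_1<\dotsb$ of the new infinite part so that $m(s^\frown j_r)\ge r$ for the finitely many nodes $s$ formed from the stem and some of $j_0,\dotsc,j_{r-1}$.

By density, the generic filter contains a condition with these properties. In $V$, list without repetitions, as $(s_n,j_n)$ for $n\in\N$, the pairs $(s,j)$ where $s$ is a node of this condition other than the stem, and $j<2^{|s|}$. Define
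\[
F_n:=F_{s_n,j_n},\qquad \psi(n):=\min_{r\ge n}m(s_r).
\]
The function $\psi$ is nondecreasing and unbounded. For $k$ greater than the length of the stem, let $n_k$ be the index of the pair $(\ell\rest k,i_k)$. Since $\psi(n_{k+1})\le m(\ell\rest(k+1))$, (A1) follows from~\eqref{eq:limit}.

Let $f\in\NN\cap V$. For a listed node $s$, let $h(s)$ bound all entries of the finitely many nodes $s_r$ with $r\le\max\set{f(n)}{s_n=s}$. We take $h$ in $V$. By genericity, $\ell(k)>h(\ell\rest k)$ for all but finitely many $k$. Since $\ell(k)$ is an entry of $s_{n_{k+1}}$, we have $n_{k+1}>f(n_k)$ for these $k$. This proves (A2). In particular, the sequence $(n_k)$ is eventually increasing. Discard an initial segment and reindex.
\end{proof}

We call the objects in Lemma~\ref{lem:approx} an \emph{approximation} of $K$ over $V$.

A \emph{covering array} for a set $R\sub\C$ is a family $(O_{j,r})_{j,r\in\N}$ of clopen sets, increasing in $r$, with $R\sub\bigcup_rO_{j,r}$ for all $j$. The set $R$ is Menger if and only if, for each covering array, there is a function $g$ with $R\sub\bigcup_jO_{j,g(j)}$. In this case, $g$ can be chosen so that each point of $R$ is covered infinitely often.

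\begin{defn}
An intermediate model $V$ \emph{reflects} a Menger set $R\sub\C$ if:
\begin{enumerate}
\item[(R1)] For each sequence $(F_n)_{n\in\N}$ of closed sets in $V$, the set $I:=\set{n}{F_n\cap R\ne\emptyset}$ is in $V$, and so is some sequence $(z_n)_{n\in I}$ with $z_n\in F_n\cap R$.
\item[(R2)] For each covering array for $R$ that is in $V$, there is an increasing function $g\in V$ such that each point of $R$ belongs to infinitely many sets $O_{j,g(j)}$.
\end{enumerate}
\end{defn}

Both requirements are obtained by closing off, for any $\aleph_1$ Menger sets at once.

\begin{lem}\label{lem:miss}
Assume that $V$ reflects a Menger set $R$, and fix an approximation of a nonempty closed set $K$ over $V$. If $F_{n_k}\cap R=\emptyset$ for all but finitely many $k$, then $K$ is contained in a closed set in $V$ that is disjoint from $R$.
\end{lem}
\begin{proof}
Let $E_j:=\bigcup\set{F_n}{n\le j,\ F_n\cap R=\emptyset}$. By (R1), this sequence of closed sets is in $V$. Let $O_{j,r}$ be the set of all $y\in\C$ such that, for some $m\le r$,
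\[
y\rest\psi(m)\notin E_j\rest\psi(m)\quad\text{and}\quad y\rest\psi(r)\notin E_m\rest\psi(r).
\]
These sets form a covering array for $R$, in $V$. Take a function $g$ as in (R2).

Let $k$ be so large that $F_{n_k}$ and $F_{n_{k+1}}$ are disjoint from $R$, and $g(n_{k+1})<n_{k+2}$. Let $n_k\le j<n_{k+1}$. Suppose that $y\in K\cap O_{j,r}$, with witness $m$. Since $F_{n_k}\sub E_j$, (A1) implies that $m>n_{k+1}$. Then $F_{n_{k+1}}\sub E_m$, and a second use of (A1) gives $r>n_{k+2}>g(j)$.

Thus, there is a number $p$ such that $K\cap O_{j,g(j)}=\emptyset$ for all $j\ge p$. The closed set $\C\sm\bigcup_{j\ge p}O_{j,g(j)}$ is as required.
\end{proof}

\subsection{Hulls}
Since $\covM=\aleph_1$ in our models, an intersection of $\aleph_1$ dense open sets may be empty. We identify certain intersections that remain comeager. The following notion is related to the weakly concentrated sets of Repov\v{s} and Zdomskyy~\cite{RZL}.

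\begin{defn}
Let $V$ be an intermediate model, and $A\sub\C\cap V$. The \emph{hull} $H_V(A)$ consists of the points $y\in\C$ for which there is a countable set $D\sub A$ such that $y$ belongs to every open set in $V$ that contains $D$.
\end{defn}

The sets $A$ and $D$ need not belong to $V$. We have $A\sub H_V(A)$. Taking countable unions of witnessing sets $D$, we see that, for intermediate models $V\sub W$,
\begin{equation}\label{eq:trans}
B\sub W\cap H_V(A)\quad\text{implies}\quad H_W(B)\sub H_V(A).
\end{equation}

\begin{lem}\label{lem:comeager}
Let $V$ be an intermediate model, $A\sub\C\cap V$, and $K$ be a nonempty closed set. Assume that every nonempty relatively clopen subset of $K$ has an approximation over $V$ with the following property: There is in $V$ a sequence $(z_n)_{n\in I}$ of points $z_n\in F_n\cap A$, such that $n_k\in I$ for infinitely many $k$. Then $H_V(A)\cap K$ is comeager in $K$.
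\end{lem}
\begin{proof}
List the nonempty relatively clopen subsets of $K$ as $K_0,K_1,\dotsc$, each infinitely often. For each $j$, fix an approximation of $K_j$ and a sequence of points as in the hypothesis. Let $D\sub A$ be the countable set of all these points.

Fix $j$. For each $k$ with $n_k\in I$, the clopen set
\[
\set{y\in\C}{y\rest\psi(n_{k+1})=z_{n_k}\rest\psi(n_{k+1})}
\]
meets $K_j$, by (A1). List these sets as $Q_{j,0},Q_{j,1},\dotsc$, in the order of $k$.

Let $O\supseteq D$ be an open set in $V$. For $n\in I$, let $f(n)$ be the least number $r$ such that $O$ contains all points extending $z_n\rest\psi(r)$, and let $f(n):=0$ for $n\notin I$. Then $f\in V$. By (A2), there is a number $e_O(j)$ such that $Q_{j,r}\sub O$ for all $r\ge e_O(j)$.

There are at most $\aleph_1<\fb$ such sets $O$. Let $e$ be a bound for the functions $e_O$. Each set $O$ contains $Q_{j,e(j)}$ for all but finitely many $j$. Hence,
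\[
\bigcap_p\bigcup_{j\ge p}Q_{j,e(j)}\sub H_V(A).
\]
For each $p$, the trace of $\bigcup_{j\ge p}Q_{j,e(j)}$ on $K$ is open and dense in $K$.
\end{proof}

\subsection{The Menger sequence}

\begin{proof}[Proof of Theorem~\ref{thm:laver}]
Let $N$ be a Menger set, and $Z\sub\C\sm N$ be a set that is not covered by $\aleph_1$ closed sets disjoint from $N$. By closing off, fix an increasing continuous sequence $(\gamma(\alpha))_{\alpha<\w_2}$ in $\w_2$ such that $V_{\gamma(\delta)}$ reflects $N$ whenever $\cf(\delta)=\w_1$. Let $B_\alpha$ be the union of all closed sets in $V_{\gamma(\alpha)}$ that are disjoint from $N$. These sets increase with $\alpha$.

We construct a Menger sequence with $R_\alpha\cap B_\alpha=\emptyset$ for all $\alpha<\w_2$. If $\cf(\alpha)\le\w$, let $R_\alpha$ consist of a single point of $Z\sm B_\alpha$. Assume that $\cf(\delta)=\w_1$, and that the sets $R_\alpha$ are defined for $\alpha<\delta$. Call a set \emph{thick} if its trace on each $\delta$-kernel is comeager in that kernel. Countable intersections of thick sets are thick, and a thick set meets every $\delta$-large closed set.

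Let $V:=V_{\gamma(\delta)}$ and $G:=H_V(N\cap V)$. By the definition of the hull, $G\cap B_\delta=\emptyset$.

\begin{claim}\label{clm:G}
The set $G$ is thick.
\end{claim}
\begin{proof}
Let $K$ be a nonempty relatively clopen subset of a $\delta$-kernel, and fix an approximation of $K$ over $V$. By (F2), each closed set in $V$ that is disjoint from $N$ is contained in $B_\alpha$ for some $\alpha<\delta$, and is thus $\delta$-small. As $K$ is $\delta$-large, Lemma~\ref{lem:miss} shows that $F_{n_k}$ meets $N$ for infinitely many $k$. Apply (R1) and Lemma~\ref{lem:comeager}.
\end{proof}

It remains to find a Menger subset of $G$ that still meets every $\delta$-large closed set. Call a pair $(W,A)$ \emph{adequate} if:
\begin{itemize}
\item $W$ is an intermediate model that reflects $R_\alpha$ for all $\alpha<\delta$, and $A\sub G\cap W$.
\item For each sequence $(F_n)_{n\in\N}$ of closed sets in $W$, the set $I:=\set{n}{F_n\text{ is $\delta$-large}}$ is in $W$, and so is some sequence $(z_n)_{n\in I}$ with $z_n\in F_n\cap A$.
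\end{itemize}

\begin{claim}\label{clm:adequate}
If $(W,A)$ is adequate, then $H_W(A)$ is thick.
\end{claim}
\begin{proof}
Let $K$ be a nonempty relatively clopen subset of a $\delta$-kernel, and fix an approximation of $K$ over $W$. The union of the $\delta$-small sets $F_n$ is $\delta$-small. Thus, there is $\alpha<\delta$ such that $R_\alpha$ meets $K$ and is disjoint from this union. By Lemma~\ref{lem:miss}, the set $F_{n_k}$ meets $R_\alpha$ for infinitely many $k$. For these $k$, it is $\delta$-large. Apply Lemma~\ref{lem:comeager}.
\end{proof}

We choose adequate pairs $(W_i,A_i)$, for $i<\w_2$, where the models $W_i$ occur at strictly increasing stages of the iteration. Writing $H_i:=H_{W_i}(A_i)$, we require that
\begin{equation}\label{eq:rec}
A_j\sub A_i\sub H_j\quad\text{for all }j<i.
\end{equation}
By~\eqref{eq:trans}, the sets $H_i$ then decrease. Also, each set $A_j$ chosen so far is contained in each hull chosen so far.

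If $\cf(i)\le\w$, then the set $G_i:=G\cap\bigcap_{j<i}H_j$ is a countable intersection of thick sets, by Claims~\ref{clm:G} and~\ref{clm:adequate}. Assign to each $\delta$-large closed set one of its points in $G_i$. By closing off, there is a model $W_i$, later than all previous ones, such that the pair $(W_i,G_i\cap W_i)$ is adequate. Let $A_i:=G_i\cap W_i$.

If $\cf(i)=\w_1$, let $W_i$ be the model at the supremum of the previous stages, and $A_i:=\bigcup_{j<i}A_j$. By (F2), this pair is adequate. In both cases, \eqref{eq:rec} holds.

Define $R_\delta:=\bigcup_{i<\w_2}A_i$. Then $R_\delta\sub G$, and $R_\delta\sub H_i$ for all $i<\w_2$. Every $\delta$-large closed set is in some model $W_i$, and thus meets $A_i$.

\begin{claim}
The set $R_\delta$ is Menger.
\end{claim}
\begin{proof}
Let $(O_{j,r})_{j,r\in\N}$ be a covering array for $R_\delta$. It is in some model $W_i$. Let $g$ be a bound for $\NN\cap W_i$. Fix a point $y\in R_\delta$, and a countable set $D\sub A_i$ witnessing that $y\in H_i$. By (F3), the set $D$ is contained in a countable set $D'\in W_i$. Intersecting $D'$ with $\bigcap_j\bigcup_rO_{j,r}$, we may assume that the array is a covering array for $D'$. Then there is a function $f\in W_i$ such that each point of $D'$ belongs to all but finitely many sets $O_{j,f(j)}$.

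For each $p$, the open set $\bigcup_{j\ge p}O_{j,f(j)}$ is in $W_i$ and contains $D$. It therefore contains $y$. Since $f\le^*g$, we have $y\in\bigcup_jO_{j,g(j)}$.
\end{proof}

This completes step $\delta$. Finally, let $R_{\w_2}:=N$. Every closed set disjoint from $N$ is contained in some set $B_\alpha$, and is thus $\w_2$-small. Hence, $(R_\alpha)_{\alpha\le\w_2}$ is a Menger sequence. The set $Z$ is $\w_2$-large and disjoint from $R_{\w_2}$. Apply Proposition~\ref{prp:seq}.
\end{proof}

Theorem~\ref{thm:laver} and Proposition~\ref{prp:sep} prove Theorem~\ref{thm:main}(2).

\begin{proof}[Proof of Corollary~\ref{cor:michael}]
Let $N$ be a countable dense subset of $\C$. The set $Z:=\C\sm N$ is homeomorphic to $\NN$, and is thus not a union of fewer than $\fb$ compact sets. Apply Theorem~\ref{thm:laver}.
\end{proof}

\section{Comments and open problems}\label{sec:comments}

A proof of~\eqref{chain} in ZFC would settle Michael's problem. The absence of separation axioms makes no difference here. Indeed, let $Y$ be a Lindel\"of space, and $\set{P_i\x Q_i}{i\in I}$ be a cover of $Y\x\NN$ by open rectangles, with no countable subcover. As in Section~\ref{sec:reduction}, the supersets of the sets $\set{i}{y\in P_i}$, for $y\in Y$, form a cusco image of $Y$ in $\{0,1\}^I$. This image is a zero-dimensional Hausdorff Michael space.

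Moore's hypothesis $\covM=\fd$ follows from $\fd=\aleph_1$, and also from the hypothesis of Theorem~\ref{thm:cov}. Our construction lists all closed subsets of $\C$, and this is why it needs $\covM=\fc$.

\begin{prob}
Does $\covM=\fd$ imply~\eqref{chain}?
\end{prob}

If only hereditarily Lindel\"of spaces are considered, then the inclusion $\Men^\x\sub\Hur^\x$ fails when $\fb<\fg$~\cite[discussion after Theorem~4.8]{STreal}. By Theorem~\ref{thm:g}, the general version holds when $\fb=\aleph_1<\fg$. In the Miller model, the two versions thus have different truth values.

\begin{prob}
Is it provable in ZFC that every productively Menger space is productively Hurewicz?
\end{prob}

When $\fc\le\aleph_2$, Theorems~\ref{thm:bd}, \ref{thm:cov}, and~\ref{thm:g} leave only the case $\fb=\fg=\covM=\aleph_1<\fd$.

\end{document}
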